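\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{A short proof of connectivity and linear diameter for colorings of random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma_q$ be the graph on the proper $[q]$-colorings of a hypergraph in which two colorings are adjacent when they differ at exactly one vertex. Consider the random $k$-uniform hypergraph with $n$ vertices and $dn/k$ edges, where $d$ is a large constant. Anastos and Frieze showed that w.h.p.\ $\Gamma_q$ is connected once $q$ exceeds an explicit bound asymptotic to $((k-1)d/\log d)^{1/(k-1)}$, and has diameter $O(n)$ once $q$ exceeds a slightly larger bound. We give a short, self-contained proof of both statements at once, with slightly fewer colors. The main observation is that a color can be freed by re-coloring only a few small classes of a greedy coloring.
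\end{abstract}

\section{Introduction}\label{intro}
This paper concerns the problem of passing from one proper coloring of a sparse random hypergraph to another, one vertex at a time. Let $H_{n,m;k}$ be the hypergraph on $[n]$ whose edges are $m$ distinct $k$-sets chosen uniformly at random, so that $k=2$ gives the random graph $G_{n,m}$. A coloring of the vertices of a hypergraph $H$ is \emph{proper} if every edge receives at least two colors. The graph $\Gamma_q=\Gamma_q(H)$ has the proper colorings $V(H)\to[q]$ as its vertices, two of them being adjacent if they differ at exactly one vertex. We call a step along an edge of $\Gamma_q$ a \emph{move}.

\medskip
\noindent{\bf Notation:} Logarithms are natural. The abbreviation w.h.p.\ means with probability tending to 1 as $n\to\infty$, with $k$ and $d$ fixed.

\medskip
Put
\begin{equation}\label{defa}
\alpha=\left(\frac{(k-1)d}{\log d-5(k-1)\log\log d}\right)^{\frac1{k-1}}.
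\end{equation}
Our result is as follows.

\begin{theorem}\label{main}
Let $k\geq2$, let $d$ be a constant that is sufficiently large in terms of $k$, and let $m=dn/k$. Then w.h.p., for every $q\geq\alpha$, the graph $\Gamma_q(H_{n,m;k})$ is non-empty and connected, and its diameter is at most $10\alpha n$.
\end{theorem}

With the same $\alpha$ and with $\beta=3\log^{3k}d$, Anastos and Frieze \cite[Theorem 1.1]{AF} obtained connectivity for $q\geq\alpha+\beta+1$ and diameter $O(n)$ for $q\geq\alpha+2\beta+1$. Their diameter bound is of order $\alpha\beta n$. Theorem \ref{main} contains both parts of their theorem. The gain in the number of colors is of lower order, and our purpose is the simpler proof.

Connectivity of $\Gamma_q$ is the same as irreducibility of the Glauber dynamics. For random graphs, Li and Yang \cite{LY} and Schiller \cite{S} have recently proved that this chain mixes in polynomial time when $q\geq(1+o_d(1))d$. Galanis and Zhang \cite{GZ} sample colorings by a different algorithm for all $q\geq d/\log d$. As is pointed out in \cite{AF}, the work of Molloy \cite{M} on freezing shows that for $k=2$ the leading term $d/\log d$ in the connectivity bound cannot be lowered.

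Two kinds of deterministic result for graphs lie behind the proof. The first concerns graphs with no $b$-core. For these, $\Gamma_q$ is connected if $q\geq b+1$, see Dyer, Flaxman, Frieze and Vigoda \cite{DFFV}, and has diameter at most $bn$ if $q\geq2b$, see Bousquet and Perarnau \cite{BP}. Lemma \ref{core} below is a variant that spends $3b$ colors in return for a very short proof, valid for hypergraphs. The second is the theorem of Bonamy and Bousquet \cite{BB} that $\Gamma_q(G)$ has diameter at most $4\chi(G)n$ whenever $q$ exceeds the largest number of colors in a greedy coloring of $G$. Their method is to free a color by greedy re-coloring, use it to put one class of a target coloring in place, and repeat. The same plan is used in \cite{AF}, and we follow it too.

In Section \ref{det} we define $(a,b,s)$-good hypergraphs and bound the diameter of $\Gamma_q$ for them when $q\geq a$. In Section \ref{random} we check that $H_{n,m;k}$ is w.h.p.\ good with $a=\lceil\alpha\rceil$.

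From \cite{AF}, which builds on Anastos, Frieze and Pegden \cite{AFP}, we also take the idea of controlling all greedy colorings by a first moment bound that exploits maximality. Lemma \ref{density} is a standard estimate, a version of which appears there. What is new is the way in which a color is freed, and the weaker property of $H_{n,m;k}$ that this requires. None of the results cited above is used in the proofs.

\section{Outline argument}
Any proper coloring can be made greedy in at most $n$ moves, by extending each color class in turn to a maximal independent set. In \cite{AF} it is shown that the {\bf whole} set of vertices left after $\alpha$ greedy classes is small enough to have no $\beta$-core. That is the longest calculation in the paper. It follows the class sizes through two regimes and needs a separate bound on the independence number.

We do not need this statement. It is enough to find {\bf a few} classes, $3b=O(\log d)$ of them, whose union has at most $n/\alpha$ vertices. Such a union has no $b$-core. It can therefore be re-colored, within its own $3b$ colors, so that only $b$ of them remain in use. This frees a color.

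The small classes come from one union bound. If there were too few of them, then the last classes would together form a fairly large set $W$. By maximality, every vertex of $W$ would send an edge into each of the earlier classes, including the smallest ones, and this is too unlikely.

Finally, we choose the classes of the target coloring to be large. Once such a class is in place it is never one of the small classes, and so it is never disturbed. Each class costs at most $5n$ moves, which gives connectivity and the diameter bound together.

\section{$(a,b,s)$-good hypergraphs}\label{det}
In this section $H=(V,E)$ is any hypergraph on $n$ vertices whose edges have size at least two. For $U\subseteq V$, the hypergraph $H[U]$ has vertex set $U$ and consists of the edges contained in $U$. The set $U$ is \emph{independent} if there are no such edges. It \emph{has no $b$-core} if every non-empty $S\subseteq U$ contains a vertex that lies in fewer than $b$ edges of $H[S]$.

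A \emph{greedy sequence} of length $a$ is a sequence $V_1,\ldots,V_a$ in which each $V_i$ is a maximal independent subset of $V\setminus(V_1\cup\cdots\cup V_{i-1})$. If the vertices run out, then the remaining terms are empty.

\begin{definition}
Let $a,b,s$ be positive integers, and call a set \emph{small} if it has at most $s$ elements. We say that $H$ is \emph{$(a,b,s)$-good} if
\begin{itemize}
\item[(P1)] every greedy sequence of length $a$ has at least $3b$ small terms, and
\item[(P2)] every set of at most $3bs$ vertices has no $b$-core.
\end{itemize}
\end{definition}

These two properties are all that the re-coloring argument uses.

\begin{theorem}\label{good}
If $H$ is $(a,b,s)$-good and $q\geq a$, then $\Gamma_q(H)$ is non-empty and connected, and its diameter is at most $10(a-1)n$.
\end{theorem}

We begin with sets that have no $b$-core.

\begin{lemma}\label{core}
Suppose that $U\subseteq V$ has no $b$-core.
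\begin{enumerate}[(i)]
\item $H[U]$ has a proper coloring with $b$ colors.
\item If $|Q|\geq3b$, then any two proper colorings $\sigma,\tau:U\to Q$ of $H[U]$ are joined by at most $2|U|$ moves that use only colors from $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeatedly delete a vertex of degree less than $b$, and list $U$ in the reverse order of deletion. Each vertex $v$ is then the last vertex of fewer than $b$ edges of $H[U]$. Let $N(v)$ be the set of first vertices of these edges. Thus $|N(v)|<b$, and all of $N(v)$ precedes $v$. For (i), color the vertices in order, giving $v$ a color that does not appear on $N(v)$.

For (ii), define $\pi:U\to Q$ by going through the vertices in order and choosing
\[
\pi(v)\notin\sigma(N(v))\cup\tau(N(v))\cup\pi(N(v)).
\]
Now start from $\sigma$ and give the vertices their $\pi$-colors in {\bf reverse} order. At any time, the coloring agrees with $\sigma$ on an initial segment of $U$ and with $\pi$ elsewhere. An edge inside the initial segment is not monochromatic, since $\sigma$ is proper. In any other edge, the last vertex $v$ has color $\pi(v)$, while the first vertex $w\in N(v)$ has color $\sigma(w)$ or $\pi(w)$, and both of these differ from $\pi(v)$. So we reach $\pi$ from $\sigma$ in at most $|U|$ moves. By symmetry the same is true for $\tau$.
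\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
We first choose a target. By (P2) and Lemma \ref{core}(i), any $3bs$ vertices include an independent set of size at least $3s>s$. So, as long as at least $3bs$ vertices remain, we can remove from them a maximal independent subset that is not small. This produces a greedy sequence $I_1,\ldots,I_\ell$ with no small term, and leaves a set $R$ of fewer than $3bs$ vertices. Extend or truncate this sequence to a greedy sequence of length $a$. Then (P1) shows that $\ell\leq a-3b$.

For $0\leq j\leq\ell$, call a proper $[q]$-coloring \emph{$j$-correct} if its class of color $i$ is exactly $I_i$ for each $i\leq j$. The $\ell$-correct colorings correspond to the proper colorings of $H[R]$ with the $q-\ell\geq3b$ colors $\ell+1,\ldots,q$. By (P2) and Lemma \ref{core}, such colorings exist and any two of them are at most $2n$ moves apart.

Every proper coloring is $0$-correct. For $1\leq j\leq\ell$, we turn a $(j-1)$-correct coloring into a $j$-correct one in three steps.

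\medskip
\noindent{\bf Step 1: make the coloring greedy.} For $i=j,\ldots,a$ in turn, extend the class of color $i$ to a maximal independent subset of the vertices whose current color is at least $i$, and give the added vertices color $i$ one by one. All classes stay independent. No vertex changes color twice, so this takes at most $n$ moves. The classes of colors $1,\ldots,a$ now form a greedy sequence that begins with $I_1,\ldots,I_{j-1}$.

\medskip
\noindent{\bf Step 2: free a color.} By (P1) there is a set $Q$ of $3b$ colors whose classes are small. These colors are all at least $j$, because $I_1,\ldots,I_{j-1}$ are not small. By (P2) the union $U$ of their classes has no $b$-core. Using both parts of Lemma \ref{core}, re-color $U$ within $Q$, in at most $2n$ moves, so that it ends up with at most $b$ colors. No vertex outside $U$ has a color in $Q$, so the coloring of $H$ is proper throughout. Some color $c\geq j$ is now unused.

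\medskip
\noindent{\bf Step 3: put $I_j$ in place.} If $c\neq j$, give color $c$ to all vertices of color $j$. Color $j$ is now unused, and we give it to the vertices of $I_j$. This takes at most $2n$ moves, and the result is $j$-correct.

\medskip
Hence every proper coloring is within $5\ell n$ moves of an $\ell$-correct one. Any two proper colorings are therefore at distance at most $10\ell n+2n\leq10(a-1)n$.
\end{proof}

\section{Random Hypergraphs}\label{random}
It remains to verify (P1) and (P2) for $H_{n,m;k}$, which we do in Lemmas \ref{small} and \ref{density}. Throughout, $d$ is large in terms of $k$, and $n$ is large in terms of both.

\begin{notation}
With $\alpha$ as in \eqref{defa}, we write
\[
L=\log d,\qquad\lambda=\frac d{\alpha^{k-1}}=\frac L{k-1}-5\log L,\qquad p=\frac m{\binom nk}=\frac d{\binom{n-1}{k-1}},
\]
and we take
\[
a=\lceil\alpha\rceil,\qquad b=k\lceil4L\rceil,\qquad s=\left\lfloor\frac n{3b\alpha}\right\rfloor.
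\]
\end{notation}

Since $1\leq\lambda\leq L$ and $\alpha=(d/\lambda)^{1/(k-1)}$, we have
\begin{equation}\label{facts}
\alpha\leq d\qquad\text{and}\qquad\alpha e^{-\lambda}=L^5\lambda^{-1/(k-1)}\geq L^4.
\end{equation}

Let $H_{n,p;k}$ contain each $k$-set independently with probability $p$. Its number of edges is binomial with integer mean $m$. So $m$ is the most likely of the $\binom nk+1\leq n^k$ possible values, and conditioning on this value gives $H_{n,m;k}$. Thus for every property $\mathcal P$,
\begin{equation}\label{transfer}
\Pr(H_{n,m;k}\in\mathcal P)\leq n^k\Pr(H_{n,p;k}\in\mathcal P).
\end{equation}

\begin{lemma}\label{small}
W.h.p.\ every greedy sequence of length $a$ in $H_{n,m;k}$ has at least $3b$ terms of size at most $s$.
\end{lemma}
\begin{proof}
Let $t=\lceil\alpha/L\rceil$ and $z=n/(\alpha-3t)$. As $\alpha\geq L^4$, we have $3b\leq t\leq2\alpha/L$ and $0<z\leq2n/\alpha$.

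Suppose that a greedy sequence of length $a$ has fewer than $3b$ small terms. Let $W$ be the union of its last $2t$ terms. At least $t$ of these are not small, and so have more than $n/(3b\alpha)$ vertices each. Let $S_1,\ldots,S_t$ be the $t$ smallest of the first $a-2t$ terms. Each $S_i$ is no larger than any of the other $a-3t$ terms among these. So $W,S_1,\ldots,S_t$ are disjoint sets with
\begin{equation}\label{sizes}
|W|\geq\frac n{3bL}\qquad\text{and}\qquad|S_i|\leq z\quad\text{for all }i\in[t].
\end{equation}
Moreover, the maximality of the $S_i$ implies that
\begin{equation}\label{dom}
\text{for all $v\in W$ and $i\in[t]$, some edge consists of $v$ and $k-1$ vertices of $S_i$.}
\end{equation}
We bound the probability that $H_{n,p;k}$ contains disjoint sets satisfying \eqref{sizes} and \eqref{dom}.

There are at most $3^n$ choices for $W$ and $S=\bigcup_iS_i$. There are then at most $t^{|S|}\leq d^{tz}\leq d^{4n/L}=e^{4n}$ ways to split $S$ into $S_1,\ldots,S_t$. This makes at most $e^{6n}$ choices in all.

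Fix one of them. Since $1-p\geq e^{-p/(1-p)}$, a given pair $(v,i)$ has no edge as in \eqref{dom} with probability
\[
(1-p)^{\binom{|S_i|}{k-1}}\geq\exp\left\{-\frac d{1-p}\left(\frac z{n-1}\right)^{k-1}\right\}\geq e^{-\lambda-6k}\geq\frac{L^4}{e^{6k}\alpha}.
\]
The last inequality is \eqref{facts}. The middle one holds because, as $n\to\infty$,
\[
\frac d{1-p}\left(\frac z{n-1}\right)^{k-1}\longrightarrow\frac\lambda{(1-3t/\alpha)^{k-1}}\leq\frac\lambda{(1-6/L)^{k-1}}<\lambda\left(1+\frac{6k}L\right)\leq\lambda+6k.
\]
Distinct pairs $(v,i)$ involve disjoint families of $k$-sets, so these $t|W|$ events are independent. Hence \eqref{dom} has probability at most
\[
\exp\left\{-\frac{L^4}{e^{6k}\alpha}\cdot\frac\alpha L\cdot\frac n{3bL}\right\}=\exp\left\{-\frac{L^2n}{3be^{6k}}\right\}\leq e^{-7n},
\]
since $b\leq5kL$ and $d$ is large. By the union bound and \eqref{transfer}, the conclusion of the lemma fails with probability at most $n^ke^{-n}=o(1)$.
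\end{proof}

\begin{lemma}\label{density}
W.h.p.\ every set of at most $n/\alpha$ vertices of $H_{n,m;k}$ has no $b$-core.
\end{lemma}
\begin{proof}
Let $r=b/k=\lceil4L\rceil$. If the conclusion fails, then for some $1\leq u\leq n/\alpha$ there is a set of $u$ vertices that induces minimum degree at least $b$, and so contains at least $ru$ edges. Put $x=\alpha u/n\leq1$. Then
\[
p\binom uk\leq m\left(\frac un\right)^k=\frac{\lambda ux^{k-1}}k\leq\frac{Lux}2\leq\frac{rux}{e^2}.
\]
Any $j$ given $k$-sets are all edges of $H_{n,m;k}$ with probability at most $p^j$. So the expected number of $u$-sets containing at least $ru$ edges is at most
\[
\binom nu\binom{\binom uk}{ru}p^{ru}\leq\left(\frac{e\alpha}x\left(\frac xe\right)^r\right)^u\leq\left(\frac{e\alpha x}{d^4}\right)^u\leq\left(\frac un\right)^u,
\]
where the last step uses $\alpha\leq d$. As $u/n\leq1/2$, the sum of these bounds is at most $\frac1n\sum_{u\geq1}u2^{1-u}=4/n$.
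\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{small} gives (P1). Lemma \ref{density} gives (P2), because $3bs\leq n/\alpha$. So w.h.p.\ $H_{n,m;k}$ is $(a,b,s)$-good. Every integer $q\geq\alpha$ satisfies $q\geq a$, and Theorem \ref{good} then shows that $\Gamma_q$ is non-empty and connected, with diameter at most $10(a-1)n\leq10\alpha n$.
\end{proof}

\end{document}
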